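\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A phase transition for a Nash system on a chain]{A phase transition for an infinite-dimensional Nash system on a chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a stochastic differential game with two distinct closed-loop Nash equilibria in which the players sit on a half-line, are driven by independent Brownian motions, and care only about their own state and that of the next player. The controls and the terminal costs are bounded, and the data satisfy the hypotheses under which Redaelli proved short-time well-posedness of the infinite-dimensional Nash system. This system has a classical solution at all positive times and none up to time zero. In the $N$-player games, the boundary condition at the far end of the chain determines the action of the first player, however large $N$ is. Thus Nash equilibria, unlike Gibbs measures, can undergo a phase transition in one dimension with bounded nearest-neighbour interactions. The proof is a renormalisation argument over infinitely many time scales.
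\end{abstract}

\maketitle

\section{Introduction}

This paper is about the infinite-dimensional Nash system
\begin{equation}\label{NS}
\begin{dcases}
-\partial_tu^i-\frac12\sum_jD^2_{jj}u^i+H^i(t,D_iu^i)+\sum_{j\ne i}\partial_pH^j(t,D_ju^j)\,D_ju^i=0\\
u^i(1,\cdot)=G^i,\qquad i\in\N=\{0,1,\dots\},
\end{dcases}
\end{equation}
posed in $[0,1]\times\R^\N$. The space $\R^\N$ carries the product topology, and $D_j$ is the derivative in $x^j$. We call $u$ a \emph{classical solution on $[t_0,1]$} if each $u^i$, its time derivative and its first and second space derivatives are bounded and continuous on $[t_0,1]\times\R^\N$, the equations hold pointwise, and
\begin{equation}\label{class}
\sup_i\Bigl(\|u^i\|_\infty+\sum_j\|D_ju^i\|_\infty+\sum_j\|D^2_{jj}u^i\|_\infty\Bigr)<\infty .
\end{equation}

The system describes closed-loop equilibria of the game in which player $i$ steers $\di X^i_t=\alpha^i_t\,\di t+\di W^i_t$, with independent Brownian motions $W^i$, so as to minimise
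\[
J^i=\E\Bigl[\int_0^1\ell^i(t,\alpha^i_t)\,\di t+G^i(X_1)\Bigr],\qquad \ell^i(t,\alpha)=\sup_p\bigl(-\alpha p-H^i(t,p)\bigr).
\]
We deal with the \emph{directed chain}, where $G^i$ depends only on $x^i$ and $x^{i+1}$. Our \emph{closed-loop equilibria} consist of Borel feedbacks $\alpha^i_t=\varphi^i(t,X^i_t,X^{i+1}_t,\dots)$ and a strong solution $X$ of the state equations, such that each $\alpha^i$ minimises $J^i$ among all progressively measurable controls. A deviation of player $i$ leaves the players $j>i$ unaffected, since their feedbacks do not involve $x^i$.

\smallskip

With finitely many players and smooth Lipschitz Hamiltonians, the noise makes the Nash system well-posed on every horizon. This may be lost in the large population limit. In mean field games, uniqueness on long horizons is obtained from monotonicity conditions \cite{LL,CDLL} and can fail without them \cite{BF}. Related conditions give estimates uniform in the number of players when the interactions are weak but not symmetric \cite{CR26,CJR}.

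On sparse graphs one expects instead that distant players are unimportant to each other. Linear-quadratic models are studied in \cite{LS,FFI,CR25}. For nonlinear games, Cirant and Redaelli \cite{CRun} prove this unimportance for open-loop and distributed equilibria under convexity and smallness assumptions, and Neuman and Tuschmann \cite{NT} obtain uniqueness and decay of correlations under a contraction condition. The closest work to ours is that of Redaelli \cite{R}, who shows that \eqref{NS} has a unique classical solution on short horizons when the dependence of the data of player $i$ on player $j$ decays fast enough in $|i-j|$. By analogy with mean field games, he suggests that long horizons should require some form of monotonicity.

For finite-range interactions on a line there are good reasons to doubt this analogy. Multiple equilibria in mean field games rest on a law of large numbers, which removes the noise from the aggregate state. On a line, all information has to pass through single noisy players. Diffusions with local Lipschitz interactions forget distant particles on every finite horizon \cite{LRW}. If a planner with quadratic control costs minimises $\sum_iG^i$, the Hopf--Cole transform turns the law of $X_1$ into a one-dimensional Gibbs measure with bounded nearest-neighbour interactions, and such measures have no phase transition \cite{vH,Ru}. One could therefore hope that on a line no structural condition is needed. Our main result shows that this is false.

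\begin{thm}\label{main}
There are a smooth non-decreasing function $\psi$, bounded with all its derivatives, and smooth Hamiltonians $H^i(t,p)$, convex in $p$, with
\[
H^i(t,0)=0,\q\sup_i\|\partial_pH^i\|_{C^4([0,1]\times\R)}<\infty,
\]
such that the following holds for the terminal costs $G^i(x)=-\psi(x^i)\tanh x^{i+1}$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item System \eqref{NS} has a classical solution on $[t_0,1]$ for every $t_0>0$, and it has none on $[0,1]$.
\item The game started from the origin at time $0$ has two closed-loop equilibria. The initial control of player $0$ is $+1$ in one and $-1$ in the other.
\item Let $N\ge1$, keep the players $0,\dots,N-1$, and replace $\tanh x^N$ by $\pm1$. In the equilibrium given by the Nash system of this game, started from the origin, the initial control of player $0$ is $\pm1$.
\end{enumerate}
\end{thm}

These data satisfy the hypotheses of \cite[Theorem 4.2]{R} for every decay rate allowed there. The restriction on the horizon in that theorem is thus necessary even for the sparsest interactions, and by (c) so is some structural assumption in any statement on the unimportance of distant players. We do not know of an earlier example of a phase transition for a nearest-neighbour game on a line with bounded data and non-degenerate noise.

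\smallskip

Let us describe the strategy. In equilibrium each player reacts to a forecast of the terminal state of the next one. A player who copies the sign of this forecast transmits one bit, but fails with positive probability, so a chain of such players has a finite range. The remedy is to take decisions earlier, when the noise has had less time to act. However, a bounded control used before time $t$ moves a state by $O(t)$, much less than the noise $\sqrt t$. An early decision must therefore be recorded in the average of many states, and the chain has to compute this average while it keeps transmitting.

We call \emph{line} a piece of the chain along which a bit is flipped, with a small probability $p$, according to events correlated with averages of $L$ states. Seen from an earlier time, the expected bit is a nearly linear function of about $L/p$ states, and the owners of these states can all read it. By letting them react at that earlier time we build a threshold device for the larger average, which we call a \emph{gate}. Gates in series form a new line, with an earlier time and a larger $L$. Each such step worsens the error bounds. We restore them periodically by means of \emph{valves}, that is, players who stop reacting before any of the later mechanisms has started.

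The idea of a structure that simulates itself on ever larger scales comes from the work of Cirel'son \cite{Ci} and G\'acs \cite{Ga} on one-dimensional noisy automata, and that of coding numbers by probabilities goes back to von Neumann \cite{vN}. In \cite{Ci,Ga} a bit is kept for an infinite time by many cells working in parallel. Here it crosses an infinite distance in finite time along a single path, which is possible only because the players anticipate.

Lines are defined in Section~\ref{s:lines}, and Section~\ref{s:gauss} collects two Gaussian estimates. Gates are studied in Section~\ref{s:gates} and the renormalisation is carried out in Section~\ref{s:ren}. Theorem~\ref{main} is proved in Section~\ref{s:nash}.

\section{Segments, runs and lines}\label{s:lines}

Fix a smooth, odd, non-decreasing function $\Theta$ equal to $1$ on $[\frac12,\infty)$. Fix also a smooth probability density supported in $(0,1)$; its affine rescaling to an interval is the \emph{bump} on that interval. We take $\psi$ with $\psi'$ smooth, compactly supported, $[0,1]$-valued and equal to $1$ on $[-\Lambda,\Lambda]$, where $\Lambda\ge20$ is chosen in Proposition~\ref{base}.

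Up to the end of Section~\ref{s:ren}, the running time is $s$, while $t$ and $p$ are parameters. We write $\E_s$ and $\P_s$ for conditioning on the past up to time $s$, and $|\cdot|$ for Euclidean norms. We set $\sgn0=1$.

\begin{defn}
A \emph{rule} is a smooth function $a\colon[0,1]\times\R\to\R$, bounded with all its derivatives and non-decreasing in the second variable. A \emph{segment} is a finite list of players $j$, each with a rule $a^j$. The player preceding $j$ is $j^-$, earlier players are \emph{upstream} of later ones, and concatenation is denoted by juxtaposition.

A \emph{run} of a segment is set in the filtration of independent Brownian motions, one $W^j$ for each player and finitely many \emph{external} ones. It consists of an \emph{input} $\Xi\in[-1,1]$, which is a function of the external motions, and of continuous processes solving
\begin{equation}\label{run}
X^j_s=W^j_s+\eta^j_s+\int_0^sa^j(s',Y^j_{s'})\,\di s',\qquad Y^j_s=\E_s\bigl[\psi'(X^j_1)\tanh X^{j^-}_1\bigr].
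\end{equation}
For the first player, $\tanh X_1^{j^-}$ stands for $\Xi$. We require $X^j$ and the \emph{bias} $\eta^j$ to be adapted to the external motions and to those of $j$ and of the players upstream of $j$.
\end{defn}

In the final game, $j^-=j+1$ and $Y^j=-D_ju^j$.

\begin{rmk}
A run of a concatenation restricts to a run of each piece, the upstream motions becoming external. If a term is added to a rule, its time integral can be regarded as a bias for the original segment. If $|X^j_1-W^j_1|\le11$, then
\begin{equation}\label{psi}
\bigl|Y^j_s-\E_s\tanh X_1^{j^-}\bigr|\le\P_s\bigl(|W^j_1|>\Lambda-11\bigr).
\end{equation}
\end{rmk}

\begin{rmk}\label{markov}
We use the following classical fact \cite{MPY,De}. Let $b$ and $f$ be smooth and bounded with all their derivatives. For each initial state, the finite-dimensional system $\di X_s=b(s,Y_s)\,\di s+\di W_s$, $Y_s=\E_sf(X_{s_1})$, has a unique solution. Moreover $Y_s=v(s,X_s)$, where $v$ is smooth with bounded derivatives. Uniqueness persists if the filtration contains further independent motions, by It\^o's formula and Gronwall's lemma for $\E|Y_s-v(s,X_s)|$. In particular, a segment has exactly one unbiased run if its input is constant, or equal to $\tanh(\xi+W_1^\partial)$ with $\xi\in\R$ and $W^\partial$ external.
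\end{rmk}

Our error bounds have to be uniform over runs, in the following strong sense.

\begin{defn}
Consider a class of runs and a random variable $Z\ge0$ defined in each of them. We denote by $\E^*_\tau Z$ the infimum of $\E\,\mathcal E(W_\tau)$ over all Borel functions $\mathcal E$ such that $\E_\tau Z\le\mathcal E(W_\tau)$ in every run of the class. We set $\P^*_\tau(A)=\E^*_\tau\one_A$.
\end{defn}

\begin{rmk}
The functional $\E^*_\tau$ is monotone and sublinear, and $\E Z\le\E^*_{\tau'}Z\le\E^*_\tau Z$ for $\tau'\le\tau$. It agrees with $\E$ on fixed functionals of $(W_s)_{s\ge\tau}$, and $\E^*_\tau\E_sZ=\E^*_\tau Z$ for $s\ge\tau$. Doob's inequality gives $\P^*_\tau(\sup_{s\ge\tau}\E_sZ\ge x)\le x^{-1}\E^*_\tau Z$.
\end{rmk}

We now define the object that is reproduced at every scale. Put $\vs_m=(-1)^m$.

\begin{defn}\label{line}
A \emph{family of lines} with parameters $(t,\Omega,p,L,\rho,r,\kappa)$ consists of segments $\mathsf L_N$, $0\le N\le p^{-2}$, and of a possibly empty segment $\mathsf D$, the \emph{decoder}. All their rules vanish for $s\le\tau:=t/\Omega$.

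Each $\mathsf L_N$ contains disjoint sets of players $B_1,\dots,B_N$, the \emph{blocks}, each downstream of the previous one. Each block contains $L$ distinguished players, its \emph{sensors}. Let $g_m$ be the unit vector equal to $L^{-1/2}$ on the sensors of $B_m$ and to $0$ elsewhere. We consider all runs in which only sensors are biased, the bias is constant after time $\tau$, and its final value $\eta$ has norm at most $\sqrt t$ on each block. The line comes with the following data:
\begin{itemize}[leftmargin=2em]
\item a bit $S_0\in\{\pm1\}$, which is a fixed function of the paths on $[\tau,1]$ of $(X^j,Y^j)$, for $j$ upstream of all blocks;
\item for each $m$, an event $E_m$ and, for each sensor $j\in B_m$, variables $\zeta^j_\pm\in[-1,1]$, all of which are fixed functionals of the components in $B_m$ of $(W_s+\eta)_{s\ge t}$.
\end{itemize}
Set $S_m=-S_{m-1}$ if $S_{m-1}=\vs_m$ and $E_m$ occurs, and $S_m=S_{m-1}$ otherwise. We require five properties.
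\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item For $\eta=0$, the quantities $p_m=\P(E_m)$, $\gamma_m=t^{-1}\E[\one_{E_m}W_t]$ and $\bar\zeta^j_\pm=\E\zeta^j_\pm$ satisfy
\[
|p_m-p|\le\frac p\Omega,\quad-\vs_m\gamma_m\cdot g_m\ge\frac{\rho p}{\sqrt t},\quad|\bar\zeta^j_\pm\mp1|\le\kappa,\quad\Var\zeta^j_\pm\le r^2.
\]
\item $\E^*_\tau\max|Y^j_{2t}-\zeta^j_{S_{m-1}}|\le e^{-\Omega}$, the maximum being over $m$ and the sensors $j\in B_m$.
\item Let $\mathsf L_N$ be followed by another line of the family, with initial bit $\tilde S_0$. Outside an event with $\P^*_\tau\le e^{-\Omega}$, if $\pm\E_sS_N\ge1/\Omega$ for all $s\in[\tau,3\tau]$, then $\tilde S_0=\pm1$.
\item $\P^*_\tau(S_0\ne\pm1)\le e^{-\Omega}$ for the class of runs with $\pm\Xi\ge\tanh(10\pm W_1^\partial)$. Here $W^\partial$ is an external motion, which is counted among the components of $W$.
\item If $j$ is the last player of $\mathsf L_N\mathsf D$, then $\E^*_\tau|\tanh X^j_1-S_N|\le\kappa$.
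\end{enumerate}
\end{defn}

In words, a positive bias makes the bit $+1$ more likely by (L1), and the sensors can read the bit by (L2). Property (L3) says how two lines communicate, while (L4) and (L5) say how to feed a bit in and read it out.

For a functional $f$ of $(W_s)_{s\ge t}$ and $s\le t$, write $f(s,x)=\E[f\mid W_s=x]$. Let $\phi_m(s,x)$ be this function for $f=\one_{E_m}$ and $\eta=0$. Suppose that the final bias of $B_1,\dots,B_m$ is known at time $s\le t$. Then $S_0$ and the functionals of these blocks are conditionally independent, so
\begin{align}
\E_sS_m&=\E_sS_{m-1}-\phi_m(s,W_s+\eta)\,(\E_sS_{m-1}+\vs_m),\label{rec}\\
\E_s\zeta^j_{S_{m-1}}&=\sum_\pm\frac{1\pm\E_sS_{m-1}}2\,\zeta^j_\pm(s,W_s+\eta).\label{read}
\end{align}

\begin{defn}
A family is \emph{of order $n$} if $\kappa\le1/10$ and
\[
t=n^{-3},\quad\Omega=n^{1/6000},\quad p=r=n^{-1},\quad\rho=e^{-\frac12\sqrt{\log n}}.
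\]
\end{defn}

\begin{prop}\label{base}
For every large $n$ one can choose $\Lambda$ so that there is a family of order $n$ with $L=1$ and $\kappa=1/100$.
\end{prop}

\begin{proof}
Let $\Phi(s,x)=\E\tanh(x+W_{1-s})$, for a scalar motion $W$. This function is odd, strictly increasing and $1$-Lipschitz in $x$, and $\Phi(s,10)\ge0.999$. Define $b$ by $\P(W_t<-b)=p$.

Let $\mathsf D$ be empty and $\mathsf L_N=(\mathsf s_0,\mathsf c_0,\dots,\mathsf s_N,\mathsf c_N)$. Every rule has the form $10\chi(s)\Theta((y-c)/\eps)$, where $\chi$ is the bump on an interval of length $\eps$. These intervals follow one another in the order of the players, starting at $2\tau$ for $\mathsf s_0,\mathsf c_0$ and at $t$ for the others. We take $c=\Phi(t,\vs_m(10-b))$ for $\mathsf c_m$ with $m\ge1$, and $c=0$ otherwise. Let $S_0$ be the sign of $X^{\mathsf s_0}_{2\tau+\eps}$. Let $B_m=\{\mathsf c_{m-1},\mathsf s_m\}$, with sensor $\mathsf s_m$, and
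\[
E_m=\{\vs_m(W_t+\eta)^{\mathsf s_m}<-b\},\qquad\zeta^{\mathsf s_m}_\pm=\Phi(2t,\pm10+W^{\mathsf c_{m-1}}_{2t}).
\]
Then (L1) holds, since $-\E[W_t;W_t<-b]\ge p\sqrt t$ and $\Var\zeta^{\mathsf s_m}_\pm\le2t$.

Discard the event that $|W^j_s|>1/(4\Omega)$ for some $j$ and some $s\in[\tau,2t]$; its probability is far below $e^{-\Omega}$. With $n$ fixed, let $\Lambda\to\infty$ and then $\eps\to0$. We claim that, outside an event whose $\P^*_\tau$ tends to $0$, the drift of each $\mathsf c_m$ integrates to $10S_m$.

By \eqref{psi}, the drift of $\mathsf s_0$ is, up to a vanishing error, a function of the external motions. The increment $W^{\mathsf s_0}_{2\tau}-W^{\mathsf s_0}_\tau$ has a bounded density, so the conditional probability that $X^{\mathsf s_0}$ is close to $0$ while $\mathsf c_0$ acts tends to $0$. This proves the claim for $m=0$. If it holds for $m-1$, the drift of $\mathsf s_m$ integrates to $10S_{m-1}$. Then $\mathsf c_m$ compares $10S_{m-1}+(W_t+\eta)^{\mathsf s_m}$ with $\vs_m(10-b)$. A near tie again has vanishing conditional probability, because $\eta$ is known at time $\tau$. The claim follows, and it gives (L2) and (L5).

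In the situation of (L3), the first player of the second line has $Y_s$ within $1/(3\Omega)$ of $\Phi(s,10)\E_sS_N$ on $[\tau,3\tau]$, outside an event with vanishing $\P_\tau^*$. Its drift therefore integrates to $\pm10$, whence $\tilde S_0=\pm1$. Property (L4) follows in the same way from $\pm\E_s\Xi\ge\Phi(s,10\pm W^\partial_s)$.
\end{proof}

\section{Estimates on early forecasts}\label{s:gauss}

In this section $W$ has arbitrary finite dimension, and $C$ is an absolute constant. We use Nelson's hypercontractivity theorem \cite{Ne}: the operator that multiplies the $k$-th Wiener chaos by $\varrho^k$ is a contraction from $L^{q_1}$ to $L^{q_2}$ if $1<q_1\le q_2$ and $\varrho^2\le(q_1-1)/(q_2-1)$. As this operator is positive, the same holds for functions with values in a Hilbert space.

\begin{lem}\label{hyper}
Let $f$ be a bounded functional of $(W_s)_{s\ge t}$, and let $\gamma=t^{-1}\E[fW_t]$. Let $0<\iota\le1$ and $M=\inf_c\|f-c\|_{1+\iota}$. Suppose that $q\ge2$, $h\ge0$ and $h+\sqrt{qs^*/t}\le\sqrt\iota/2$. Then $\sqrt t\,|\gamma|\le M/\sqrt\iota$, and
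\begin{gather*}
\Bigl\|\sup_{s\le s^*}|f(s,W_s)-\E f-\gamma\cdot W_s|\Bigr\|_q\le\frac{CM}\iota\,\frac{qs^*}t,\\
\Bigl\|\sup_{s\le s^*,\ |\eta|\le h\sqrt t}\sqrt t\,|\nabla f(s,W_s+\eta)-\gamma|\Bigr\|_q\le\frac{CM}\iota\Bigl(h+\sqrt{\frac{qs^*}t}\Bigr).
\end{gather*}
\end{lem}

\begin{proof}
By scaling we may take $t=1$. Expand $f(s,x)=\sum_k\langle f_k,\mathsf H_k(s,x)\rangle$. Here the $f_k$ are symmetric tensors, $f_1=\gamma$, and $\mathsf H_k(s,x)=\E(x+\mathrm iW_s)^{\otimes k}$ are the space-time Hermite polynomials. Hypercontractivity from $L^{1+\iota}$ to $L^2$ gives $\sqrt{k!}\,|f_k|\le M\iota^{-k/2}$ for $k\ge1$.

For $l\le k$, the partial contraction $\langle f_k,\mathsf H_l(s,W_s)\rangle$ is a tensor-valued martingale in the $l$-th chaos. By hypercontractivity and Doob's inequality, the supremum of its norm over $s\le s^*$ is bounded in $L^q$ by $2\sqrt{l!}\,|f_k|(qs^*)^{l/2}$. Taking $l=k$ and summing over $k\ge2$ gives the first estimate. For the second, use
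\[
\nabla f(s,x+\eta)-\gamma=\sum_{k\ge2}k\sum_{l\le k-1}\binom{k-1}l\bigl\langle f_k,\mathsf H_l(s,x)\otimes\eta^{\otimes(k-1-l)}\bigr\rangle .
\]
The term of index $k$ contributes at most $2\sqrt k\,M\iota^{-k/2}(h+\sqrt{qs^*})^{k-1}$, and we sum over $k$.
\end{proof}

\begin{lem}\label{heat}
Let $f$ be a functional of $(W_s)_{s\ge\tau}$ with $|f|\le1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item For $s\le\tau/2$ one has $|\nabla f(s,\cdot)|\le\sqrt{2/\tau}$. If $[s_0,s_0+\delta]\subset[0,\tau/2]$ and $\eta$ is known at time $s_0$, then
\[
\P_{s_0}\Bigl(\sup_{s_0\le s\le s_0+\delta}|f(s,W_s+\eta)-f(s_0,W_{s_0}+\eta)|\ge x\Bigr)\le2e^{-x^2\tau/4\delta}.
\]
\item For $0<s^*\le\tau$, one has $\P(\sup_{s\le s^*}|f(s,W_s)|\ge x)\le(\|f\|_2/x)^{1+\tau/s^*}$.
\end{enumerate}
\end{lem}

\begin{proof}
The gradient bound is that of the heat kernel. It shows that the martingale in (i) has quadratic variation at most $2\delta/\tau$, which gives the tail bound. For (ii), hypercontractivity gives $\|f(s^*,W_{s^*})\|_{1+\tau/s^*}\le\|f\|_2$, and we apply Doob's inequality.
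\end{proof}

\section{Gates}\label{s:gates}

Set $m_*=3\cdot10^5$ and $c_0=100^{-m_*}/6000$. From now on $c,C>0$ are absolute constants, and $n$ is an integer larger than an absolute constant $n_0$. None of these depends on $\Lambda$. We fix a family of lines with parameters $(t,\Omega,p,L,\rho,r,\kappa)$, and three numbers $t',w,p'$, which will replace $t,\Omega,p$ at the next scale. With $\theta=t'/t$, we assume
\begin{equation}\label{H}
\begin{gathered}
w,\Omega\ge n^{c_0},\qquad t',p,p'\ge n^{-100},\qquad p',\kappa\le\tfrac1{10},\qquad L\le n^{10^6},\\
e^{-\sqrt{\log n}}\le\rho\le e^{-\frac12\sqrt{\log n}},\qquad\Omega\le1/p,\qquad t'\le\tau/4,\\
\max\{p,\ \theta,\ r^2/p\}\le w^{-100}.
\end{gathered}
\end{equation}
Thus $\log n$ is smaller than any fixed positive power of $1/\rho$, and $1/\rho$ is smaller than any fixed positive power of $w$ or $\Omega$. We put
\begin{gather*}
\tau'=t'/w,\qquad t^*=2t',\qquad\nu=\sqrt{p\theta},\qquad\delta=t'p\,p'^2w^{-100},\qquad\lambda=w^{-30},\\
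N_0=w^{-10}/p,\qquad N_1=\lambda/p,\qquad Q=w^{31},\qquad R=w^2.
\end{gather*}
The last four numbers are rounded down to even integers; we omit the resulting factors $1+o(1)$. Define margins $\eps_k$ and amplitudes $h_k$ by
\[
\eps_1=\nu w^{-8},\qquad h_k=\min\Bigl\{\frac{\eps_k}{w\lambda},\rho^2\Bigr\},\qquad\eps_{k+1}=\min\{\eps_k+\rho^2\lambda h_k,\rho^5\}.
\]
The margins grow by the factor $1+\rho^2/w$ as long as $h_k<\rho^2$. Hence
\begin{equation}\label{hk}
\eps_1\ge n^{-108},\quad\frac{\eps_1}w\le\lambda h_k\le\frac{\eps_k}w,\quad\eps_k\le\rho^3h_k,\quad h_k=\rho^2\ \text{ for }k\ge Q/2.
\end{equation}

\begin{defn}
Let $\vt\in[-1,1]$ and $[s_0,s_0+\delta]\subset[2\tau',t^*]$. The \emph{gate} with this \emph{threshold} and this \emph{window} is built on the line $\mathsf L_N$ with $N=R(N_0+QN_1)\le2w^3/p$. Divide its blocks into $R$ consecutive \emph{rounds}. Each round consists of a \emph{passive stretch} of $N_0$ blocks, followed by $Q$ \emph{stages} of $N_1$ blocks each. Divide the window into $RQ$ equal \emph{slots}, assigned to the stages in order. Let
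\[
\vt_0=\vt,\qquad\vt_m=\vt_{m-1}-p_m(\vt_{m-1}+\vs_m),\qquad c^j=\sum_\pm\frac{1\pm\vt_{m-1}}2\,\bar\zeta^j_\pm
\]
for the sensors $j\in B_m$. To the rule of each sensor $j$ in the $k$-th stage of a round we add
\begin{equation}\label{add}
h_k\sqrt{t/L}\;\chi(s)\,\Theta\Bigl(\frac{y-c^j}{\eps_k}\Bigr),
\end{equation}
where $\chi$ is the bump on the slot of that stage.

A round is \emph{decided with sign $\sigma$} if $\sigma(Y^j_s-c^j)\ge\eps_k/2$ for every $k$, every sensor $j$ of its $k$-th stage, and every $s$ in the slot of that stage. The gate is \emph{decided} if its last round is. The \emph{bit} of the gate is $\sigma=\sgn(Y^j_{s_0+\delta}-c^j)$, for one fixed sensor $j$ of the very last stage.
\end{defn}

In runs of a gate the input is arbitrary. We allow a bias $\eta'$ on the sensors of the first passive stretch, constant after $\tau'$ and with $|\eta'|\le\sqrt{t'}$. Such a run is also a run of $\mathsf L_N$, whose bias $\eta$ has norm at most $\rho^2\sqrt t$ on each block. In the $k$-th stage of a round decided with sign $\sigma$, this bias equals $\sigma h_k\sqrt t\,g_m$ on $B_m$. The slots have length at least $n^{-533}$, so
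\begin{equation}\label{C4}
\text{the $C^4$ norm of \eqref{add} is at most }n^{3000}/\sqrt L .
\end{equation}

An event is \emph{negligible} if $\P^*_{\tau'}\le n^Ce^{-w^{3/2}}$. A union of $n^C$ such events is negligible.

\begin{lem}\label{up}
Let $0\le Z\le2$. Suppose that $\E^*_{\tau'}Z\le n^Ce^{-w^{3/2}}$ or that $\E^*_\tau Z\le n^Ce^{-\sqrt\Omega}$. Then $\E_sZ\le n^{-200}$ for all $s\in[\tau',t^*]$, outside a negligible event.
\end{lem}

\begin{proof}
In the first case this is Doob's inequality. In the second, apply Lemma~\ref{heat}(ii) to $\mathcal E/2$, where $\mathcal E\le2$ almost attains $\E^*_\tau Z$. The exceptional event has probability at most $\exp(-\frac13\sqrt\Omega\,(1+\tau/t^*))$, and
\[
\sqrt\Omega\,(1+\tau/t^*)=\sqrt\Omega+(2\theta\sqrt\Omega)^{-1}\ge\theta^{-1/2}\ge w^{50}.\qedhere
\]
\end{proof}

The noise enters the gate through the independent martingales
\[
\xi_m(s)=-(\vt_{m-1}+\vs_m)\bigl(\phi_m(s,W_s)-p_m\bigr),
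\]
whose linear parts are $\Gamma_m\cdot W_s$, with $\Gamma_m=-(\vt_{m-1}+\vs_m)\gamma_m$.

\begin{lem}\label{typ}
One has $\sqrt t\,|\gamma_m|\le Cp\sqrt{\log n}$. Consider the bounds
\begin{equation}\label{T1}
\begin{gathered}
\frac p2\le\phi_m\le2p,\qquad\sqrt t\,|\nabla\phi_m-\gamma_m|\le\frac{\rho p}2,\qquad\sqrt t\,|\nabla\zeta^j_\pm|\le Cr,\\
\Bigl|\sum_{m\in I}\xi_m(s)\Bigr|\le p\sqrt{|I|}.
\end{gathered}
\end{equation}
They are meant for all blocks, all sensors and all intervals $I$ of indices, the functions being evaluated at $(s,W_s+\eta)$ for every $|\eta|\le\rho^2\sqrt t$. They hold for all $s\in[\tau',t^*]$ except with probability $n^Ce^{-w^{40}}$, and for all $s\in[\tau,3\tau]$ except with probability $n^Ce^{-\sqrt\Omega}$. Outside a negligible event one also has, for all $s\in[\tau',t^*]$,
\begin{equation}\label{T2}
\begin{gathered}
\Bigl|\sum_{m\in I}\xi_m(s)\Bigr|\le wp\sqrt{\theta|I|},\qquad\Bigl|\sum_{m\in I}\bigl(\xi_m(s)-\Gamma_m\cdot W_s\bigr)\Bigr|\le w^{-20}p\sqrt{\theta|I|},\\
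|\zeta^j_\pm(s,W_s)-\bar\zeta^j_\pm|\le wr\sqrt\theta.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma~\ref{hyper} with $h=\rho^2$. For $\one_{E_m}$ take $\iota=1/\log n$, so that $M\le Cp$. For $\zeta^j_\pm$ take $\iota=1$, so that $M\le r$. The sum $\sum_I\Gamma_m\cdot W_{s^*}$ is Gaussian, with $L^q$ norm at most $Cp\sqrt{q|I|(s^*/t)\log n}$. Independent centred variables satisfy $\|\sum Z_m\|_q\le C\sqrt q\,(\sum\|Z_m\|_q^2)^{1/2}$. Hence the sum of the nonlinear parts has $L^q$ norm at most $Cp\sqrt{|I|}\,q^{3/2}(s^*/t)\log n$. Doob's inequality makes both bounds uniform in $s\le s^*$.

A variable exceeds $e$ times its $L^q$ norm with probability at most $e^{-q}$, and there are at most $n^C$ variables to control. The three assertions follow by taking $(s^*,q)=(t^*,w^{40})$, $(3\tau,\sqrt\Omega)$ and $(t^*,w^{3/2})$, respectively.
\end{proof}

Since $|\vt_m-\vt_{m-1}|\le4p$, the non-negative numbers $1+\vs_m\vt_{m-1}$ have average at least $1-2p$ over any stretch or stage. For a passive stretch, put $\Gamma=\sum_m\Gamma_m$ and $g'=N_0^{-1/2}\sum_mg_m$, summing over its blocks. By (L1) and Lemma~\ref{typ},
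\begin{equation}\label{Gam}
\tfrac12\rho\,\nu w^{-5}\le\sqrt{t'}\,\Gamma\cdot g'\le\sqrt{t'}\,|\Gamma|\le C\sqrt{\log n}\;\nu w^{-5}.
\end{equation}

\begin{prop}\label{gate}
Outside a negligible event, the following statements hold.
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3em]
\item The gate is decided.
\item If $\pm(\E_sS_0-\vt)\ge\nu$ throughout the window, then $\sigma=\pm1$.
\item Suppose that $\eta'=0$ and that $|\E_sS_0-\vs|\le n^{-150}$ throughout the window, for a sign $\vs$. Let $V=\vs-\vt+\Gamma\cdot W_{s_0}$, where $\Gamma$ refers to the first passive stretch. If $|V|\ge4\eps_1$, then $\sigma=\sgn V$.
\end{enumerate}
Moreover, if the gate is followed by a line with initial bit $\tilde S_0$, then
\begin{equation}\label{G4}
\P^*_\tau(\text{the gate is decided and }\tilde S_0\ne\sigma)\le n^Ce^{-\sqrt\Omega}.
\end{equation}
Consequently, outside a negligible event,
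\begin{equation}\label{G5}
\E_s|\tilde S_0-\sigma|\le n^{-160}\qquad\text{for all }s\in[\tau',t^*].
\end{equation}
\end{prop}

\begin{proof}
We discard the negligible event on which \eqref{T1} or \eqref{T2} fails in $[\tau',t^*]$. By Lemma~\ref{up}, we may assume that its conditional probability is at most $n^{-200}$ at all times in $[\tau',t^*]$. We may assume the same bound for the conditional expectation of the error in (L2).

\emph{Propagation of forecasts.} Let $z_m(s)=\E_sS_m-\vt_m$. Once the slots concerning $B_1,\dots,B_m$ are over, \eqref{rec} gives
\begin{gather*}
z_m=\bigl(1-\phi_m(s,W_s+\eta)\bigr)z_{m-1}+\xi_m+\pi_m,\\
\pi_m=-(\vt_{m-1}+\vs_m)\bigl(\phi_m(s,W_s+\eta)-\phi_m(s,W_s)\bigr).
\end{gather*}
Across a stretch or a stage, this yields $z_{\rm out}=\Pi z_{\rm in}+\sum_m\Pi_m(\xi_m+\pi_m)$. Here $\Pi$ is the product of the factors $1-\phi_m$, and the weights $\Pi_m\in[\Pi,1]$ increase with $m$. Sums with these weights are estimated by summation by parts.

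Consider the $k$-th stage of a round, with bias $\sigma h_k\sqrt t\,g_m$ on its blocks. By (L1) and \eqref{T1}, $\sigma\pi_m\ge\frac12(1+\vs_m\vt_{m-1})\rho ph_k$. By \eqref{T2} and \eqref{hk}, the $\xi_m$ contribute at most $\nu w^{-14}\le w^{-5}\lambda h_k$. Therefore
\begin{equation}\label{stage}
\sigma z_{\rm out}\ge\Pi\,\sigma z_{\rm in}+\tfrac15\rho\lambda h_k,\qquad1-2\lambda\le\Pi\le1-\tfrac13\lambda.
\end{equation}
By \eqref{hk}, if $\sigma z_{\rm in}\ge\eps_k$ then $\sigma z_{\rm out}\ge\eps_{k+1}$. Now iterate \eqref{stage} over the last $Q/2$ stages of a round, starting from $|z|\le2$. This shows that at the end of a round decided with sign $\sigma$,
\begin{equation}\label{hold}
\sigma z_{\rm out}\ge\rho^3/11-2e^{-w/6}\ge\rho^5 .
\end{equation}
For a passive stretch without bias, \eqref{T2} gives
\begin{equation}\label{pass}
z_{\rm out}=\Pi\,(z_{\rm in}+\Gamma\cdot W_s)+O(\nu w^{-14}),\quad\Pi\ge1-2w^{-10},\quad|\Gamma\cdot W_s|\le2\nu w^{-4}.
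\end{equation}
In the first stretch the bias $\eta'$ adds at most $Cp\sqrt{N_0\theta\log n}\le\nu w^{-4}$, by the Cauchy--Schwarz inequality.

\emph{A criterion for a round to be decided.} Let $j\in B_m$ be a sensor of the $k$-th stage of a round, and let $s$ be in its slot. Set $\beta^j=(\bar\zeta^j_+-\bar\zeta^j_-)/2\in[0.9,1]$. We use (L2), then \eqref{read} at time $t^*$, and then \eqref{T1} and \eqref{T2}, to get
\[
Y^j_s-c^j=\beta^jz_{m-1}(s)+O\bigl(r(w\sqrt\theta+h_k)+n^{-200}\bigr).
\]
The bias of the current stage is not yet known at time $s$. However, by \eqref{rec} at time $t^*$ and \eqref{T1}, deleting it from the definition of $S_{m-1}$ changes $z_{m-1}(s)$ by $O(\lambda h_k\sqrt{\log n}+n^{-200})$. After this deletion the recursion applies at time $s$, and it gives $\Pi z_{\rm in}(s)+O(\nu w^{-14})$ with $\Pi\ge1-2\lambda$. By \eqref{H} and \eqref{hk}, all these errors together are less than $\eps_k/10$. So $\sigma z_{\rm in}(s)\ge\eps_k$ implies $\sigma(Y^j_s-c^j)\ge\eps_k/2$. Induction on $k$, using \eqref{stage}, proves the following.
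\begin{quote}
$(*)$ If $\sigma z\ge\eps_1$ at the end of the passive stretch of a round, throughout the slots of that round, then the round is decided with sign $\sigma$.
\end{quote}
By \eqref{hold}, \eqref{pass} and $(*)$, once a round is decided, all later ones are decided with the same sign. Applying \eqref{pass} and $(*)$ to the first round gives (G2).

\emph{Ties are rare.} Consider a round, let $s_1$ be the start of its first slot, and let $B_m$ be the last block of its passive stretch. Let $S^\pm_m$ be the value that $S_m$ takes when $S_0$ is replaced by $\pm1$. By Lemma~\ref{heat}(i), with $t$ in place of $\tau$, the martingales $\E_sS^\pm_m$ move by less than $\eps_1/10$ during the slots of this round, except with conditional probability $4e^{-cw^{84}}$. We discard these events.

If the round is not the first, then $|\E_sS_m-\E_sS^+_m|\le2\prod_{l\le m}(1-\phi_l)\le2e^{-w/3}$. For the first round, $|\E_sS_m-\E_sS^\vs_m|\le n^{-150}$ under the hypothesis of (G3). In both cases $z_m$ moves by less than $\eps_1$ during the round. By \eqref{pass} and $(*)$, the round is decided, with the sign of $z_{\rm in}(s_1)+\Gamma\cdot W_{s_1}$, unless
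\begin{equation}\label{tie}
|z_{\rm in}(s_1)+\Gamma\cdot W_{s_1}|\le3\eps_1,
\end{equation}
where $z_{\rm in}$ and $\Gamma$ refer to its passive stretch. This proves (G3).

Now condition on the past up to time $\tau'$, on the external motions, and on the motions upstream of this stretch. This determines $z_{\rm in}(s_1)$ and the events \eqref{tie} for the earlier rounds. By \eqref{Gam}, the variable $\Gamma\cdot(W_{s_1}-W_{\tau'})$ remains Gaussian, with standard deviation at least $\frac12\rho\nu w^{-11/2}$. So \eqref{tie} has conditional probability at most $w^{-2}$. The event that it occurs in all rounds after the first has $\P^*_{\tau'}\le w^{-2(R-1)}$, which proves (G1).

\emph{Reading the output.} Here we assume only that the gate is decided and that \eqref{T1} holds on $[\tau,3\tau]$. At those times the $\xi_m$ contribute at most $\sqrt{p\lambda}\le w^{-35}\lambda$ across a stage. So \eqref{stage} holds in the last $Q/2$ stages, and \eqref{hold} gives $\sigma z_N\ge\rho^5$ on $[\tau,3\tau]$. By (L1),
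\[
\vt_{m+2}=(1-p_{m+1})(1-p_{m+2})\vt_m+O(p/\Omega),
\]
whence $|\vt_N|\le C/\Omega+e^{-w}$. It follows that $\sigma\E_sS_N\ge1/\Omega$ on $[\tau,3\tau]$. Now \eqref{G4} follows from (L3) and Lemma~\ref{typ}. Finally, \eqref{G5} follows from \eqref{G4}, (G1) and Lemma~\ref{up}.
\end{proof}

\section{Renormalisation}\label{s:ren}

We keep the notation of Section~\ref{s:gates}. We give two ways of building a family of lines with decoder $\mathsf L_0\mathsf D$ and parameters
\begin{equation}\label{new}
\bigl(t',\ w,\ p',\ N_0L,\ \rho/\log n,\ \nu,\ \kappa+n^{-c_0}\bigr).
\end{equation}
In the first, $t'$ may be close to $\tau$, but $w$ has to be much smaller than $\Omega$.

\begin{prop}\label{step1}
Assume \eqref{H} and $w=\Omega^{1/100}$. Then there is a family with parameters \eqref{new} and decoder $\mathsf L_0\mathsf D$, whose lines are concatenations of gates.
\end{prop}

\begin{proof}
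Let $\mathsf G_0$ be the gate with threshold $0$ and window starting at $2\tau'$. For $1\le l\le p'^{-2}$, let $\mathsf G_l$ be the gate with window starting at $s_l=t'+2l\delta$ and threshold $\vs_l(1-b_l)$. The number $b_l\in(0,\nu w^{-4})$ is chosen so that
\begin{equation}\label{calib}
\P(\vs_l\,\Gamma\cdot W_{s_l}<-b_l)=p',
\end{equation}
where $\Gamma$ refers to the first passive stretch of $\mathsf G_l$. This is possible by \eqref{Gam}, since $\Gamma$ depends continuously on the threshold.

Let $\sigma_l$ be the bit of $\mathsf G_l$. The new lines are $\mathsf G_0\mathsf G_1\cdots\mathsf G_{N'}$, with initial bit $S'_0=\sigma_0$. The $l$-th new block consists of the players of $\mathsf G_l$. Its sensors are the $N_0L$ old sensors in the first passive stretch of $\mathsf G_l$.

\emph{The new functionals.} Fix $l\ge1$. For a sensor $j$ of an old block $B_m$ in $\mathsf G_l$, let $Z^j_\pm(x)$ be the right-hand side of \eqref{read} at time $t^*$, computed from \eqref{rec} with $S_0=\pm1$ and with $x$ in place of $W_{t^*}+\eta$. Let $\mathcal D_\pm$ be the event that the preceding gate is decided with bit $\pm1$; it is known at time $s_l$. By (L2) and \eqref{G4},
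\begin{equation}\label{model}
\E^*_{\tau'}\Bigl[\one_{\mathcal D_\pm}\max_j|Y^j_{t^*}-Z^j_\pm(X_{t^*})|\Bigr]\le n^Ce^{-\sqrt\Omega}.
\end{equation}
For the new sensors we set $\zeta'^j_\pm=Z^j_\pm(W_{t^*}+\eta')$. This equals $Z^j_\pm(X_{t^*})$, because they lie upstream of all stages.

Next, let $(\bar X,\bar Y)$ solve on $[t',t^*]$ the system with the rules of $\mathsf G_l$, with $\bar X_{t'}=W_{t'}+\eta'$ and $\bar Y^j_s=\E_sZ^j_{\vs_l}(\bar X_{t^*})$. By Remark~\ref{markov}, it is a functional of $(W_s+\eta')_{s\ge t'}$ on the new block. Define $\bar\sigma_l$ from $\bar Y$ as $\sigma_l$ is defined from $Y$, and let $E'_l=\{\bar\sigma_l=-\vs_l\}$.

\emph{Stability.} Let $\Delta_m$ be the component of $X_{t^*}-\bar X_{t^*}$ in $B_m$. Put
\[
d_m=\E^*_{\tau'}\Bigl[\one_{\mathcal D_{\vs_l}}\max_j|Y^j_{t^*}-\bar Y^j_{t^*}|\Bigr],
\]
the maximum being over the sensors of $B_m$. Both $Y^j$ and $\bar Y^j$ are martingales, and $h_k/\eps_k\le w^{29}$. So \eqref{add} gives $\E^*_{\tau'}[\one_{\mathcal D_{\vs_l}}|\Delta_m|]\le Cw^{29}\sqrt t\,d_m$. When \eqref{T1} holds at time $t^*$,
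\[
\sqrt t\,|Z^j_{\vs_l}(X_{t^*})-Z^j_{\vs_l}(\bar X_{t^*})|\le Cp\sqrt{\log n}\sum_{m'<m}|\Delta_{m'}|+Cr|\Delta_m|.
\]
Together with \eqref{model} and $\sqrt\Omega=w^{50}$, this yields
\[
d_m\le n^Ce^{-w^{40}}+w^{30}\Bigl(p\sum_{m'<m}d_{m'}+rd_m\Bigr).
\]
Since $r\le w^{-100}$ and $pN\le2w^3$, the discrete Gronwall lemma gives $d_m\le e^{-w^{39}}$. On a decided gate, the quantity whose sign is $\sigma_l$ has modulus at least $\eps_1/2$. Hence $\sigma_l=\bar\sigma_l$ on $\mathcal D_{\vs_l}$, outside a negligible event. On $\mathcal D_{-\vs_l}$, by \eqref{G5} and (G2), $\sigma_l=-\vs_l$ outside a negligible event. With (G1), we conclude that the bits $S'_l$ of Definition~\ref{line} satisfy
\begin{equation}\label{agree}
S'_l=\sigma_l\quad\text{for all $l$, outside a negligible event.}
\end{equation}

\emph{Proof of} (L1). The functionals of the $l$-th block do not depend on what precedes it. We may therefore study them in the unbiased run of $\mathsf G_0\mathsf G_l$ with constant input $\vs_l$. There $\sigma_0=\vs_l$ outside a negligible event, by the old (L4), Lemma~\ref{up} and (G2). By \eqref{G5}, (G3) and the previous step, $E'_l$ differs from the event in \eqref{calib} only on a negligible event or where $|\vs_lb_l+\Gamma\cdot W_{s_l}|<4\eps_1$. By \eqref{Gam}, this has probability at most $Cp'\rho^{-1}w^{-3}\sqrt{\log n}\le p'w^{-2}$. So $|\P(E'_l)-p'|\le p'/w$. A Gaussian computation on the half-space in \eqref{calib} gives
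\[
-\vs_l\,\E[\one_{E'_l}\,g'\cdot W_{t'}]\ge p'\,\frac{\Gamma\cdot g'}{|\Gamma|}\,\frac{t'}{\sqrt{s_l}}-Cp'w^{-2}\sqrt{t'\log n}\ge\frac\rho{\log n}\,p'\sqrt{t'} .
\]
The probability of a flip in a passive stretch is at most $2w^{-10}$, so $|\E\zeta'^j_\pm-\bar\zeta^j_\pm|\le4w^{-10}$. For constant $S_0$, \eqref{rec} and Lemma~\ref{hyper} show that each block increases the variance of $\E_{t^*}S_m$ by at most $4\Var\phi_m(t^*,W_{t^*})\le Cp^2\theta\log n$. Therefore
\[
\Var\zeta'^j_\pm\le C\nu^2w^{-10}\log n+Cr^2\theta\le\nu^2/4 .
\]

\emph{Proof of} (L2)--(L5). Property (L2) follows from \eqref{model}, (G1) and \eqref{agree}. For (L3), consider the old line on which the first gate of the second new line is built. By \eqref{G5}, \eqref{agree} and Lemma~\ref{up}, the conditional expectation of its initial bit is within $n^{-150}$ of $\E_sS'_{N'}$, outside a negligible event. Since $1/w\ge2\nu$, (G2) applies. Property (L4) follows from the old (L4), Lemma~\ref{up} and (G2). Property (L5) follows from the old (L5), \eqref{G4}, (G1) and \eqref{agree}.
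\end{proof}

The assumption $w=\Omega^{1/100}$ was needed because the old errors enter \eqref{model}. The second construction removes them, at the price of a much earlier time.

\begin{prop}\label{step2}
Assume \eqref{H}, with $p=n^{-1/2}$, $\tau\ge n^{-4}$, $t'=n^{-90}$ and $L\ge n^2$. Then there is a family with parameters \eqref{new} and decoder $\mathsf L_0\mathsf D$. Its lines are concatenations of gates, of copies of $\mathsf L_0\mathsf D$, and of single players called \emph{valves}. Every line contains a valve. The rule of a valve has $C^4$ norm at most $C$, and it does not depend on $y$ for $s\ge2n^{-7}$.
\end{prop}

\begin{proof}
Put $A=n^{-40}$ and $t_v=n^{-7}$. Consider the line on which gates are built, and let $\mu(\xi)=\E S_0$ in its unbiased run with input $\tanh(\xi+W^\partial_1)$. By (L4), $\mu(10)-\mu(-10)\ge1$. So there is $\xi$ with $|\xi|\le10-A$ and
\[
\mu(\xi+A)-\mu(\xi-A)\ge A/10 .
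\]
A \emph{valve} has the rule $A\chi(s)\Theta(y)+\xi\chi_1(s)$, where $\chi$ and $\chi_1$ are the bumps on $[t_v,2t_v]$ and $[\frac12,1]$. Its $C^4$ norm is bounded because $A\le t_v^5$. A \emph{receiver} is a gate with threshold $\frac12(\mu(\xi+A)+\mu(\xi-A))$.

We take the gates $\mathsf G_l$ of the previous proof. After each $\mathsf G_l$, $l\ge0$, we insert a copy of $\mathsf L_0\mathsf D$, then a valve, and then a receiver whose window starts at $t'+(2l+1)\delta$. We keep $S'_0=\sigma_0$ and the same new sensors. The $l$-th new block now consists of the valve and the receiver preceding $\mathsf G_l$, together with $\mathsf G_l$.

\emph{A valve transmits the bit.} Let $\mathcal D_\sigma$ be the event that $\mathsf G_{l-1}$ is decided with bit $\sigma$, and let $\mathsf v$ be the next valve. By \eqref{G4}, (L5) and \eqref{psi}, there is a function $\mathcal E\le2$ with $\E\,\mathcal E(W_\tau)\le1/8$ such that
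\[
\one_{\mathcal D_\sigma}|Y^{\mathsf v}_s-\sigma|\le\E_s\,\mathcal E(W_\tau)\qquad\text{for }s\in[t_v,2t_v].
\]
Let $\mathcal B$ be the event that the right-hand side exceeds $1/2$ at some such time. It depends only on $(W_s)_{s\ge t_v}$, and $\P(\mathcal B)\le e^{-cn^3}$ by Lemma~\ref{heat}(i). On $\mathcal D_\sigma\setminus\mathcal B$, the drift of the valve is exactly $\sigma A\chi+\xi\chi_1$.

After time $2t_v$ the drift of the valve is deterministic in every run. By Remark~\ref{markov}, the players downstream of it then evolve as a function of their own states and motions and of those of the valve. Let $S_0$ be the initial bit of the line underlying the receiver. On $\mathcal D_\sigma$ and in the window of the receiver, it follows that
\[
\E_sS_0=f_\sigma(s,W_s)+O(\P_s(\mathcal B)),
\]
where $f_\sigma$ is a functional of $(W_s)_{s\ge\tau}$ with $|f_\sigma|\le1$ and mean $\mu(\xi+\sigma A)$. By Lemma~\ref{heat}(i), $f_\sigma(s,W_s)$ stays within $n^{-42}$ of this mean, except with probability $2e^{-n^2/8}$. Also $\nu\le n^{-43}$. So, by (G2), the bit of the receiver equals $\sigma$ on $\mathcal D_\sigma$, outside a negligible event.

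\emph{The new functionals.} Let $(\bar X^\sigma,\bar Y^\sigma)$ be the solution on $[t',1]$ for the $l$-th block alone, started from $W_{t'}+\eta'$, when the valve has the drift $\sigma A\chi+\xi\chi_1$. Set $\zeta'^j_\pm=\bar Y^{\pm,j}_{t^*}$. Let $E'_l$ be the event that the bit of $\mathsf G_l$ computed from $\bar Y^{\vs_l}$ is $-\vs_l$.

For $j\ne\mathsf v$ in the block, we have $\bar Y^{\sigma,j}_{t^*}=v^j_\sigma(\bar X^\sigma_{t^*})$, where $v^j_\sigma$ depends only on the coordinates of $j$ and of the players upstream of it. No player of the block reacts between $t^*$ and $\tau$ in this system, so $|\nabla v^j_\sigma|\le\sqrt{2/\tau}$. In any run of the new line, the previous step shows that
\[
|Y^j_{t^*}-v^j_\sigma(X_{t^*})|\le2\P_{t^*}(\mathcal B)\qquad\text{on }\mathcal D_\sigma .
\]
This replaces \eqref{model}, and it contains no old error.

Let $d_j=\E^*_{\tau'}[\one_{\mathcal D_\sigma}|Y^j_{t^*}-\bar Y^{\sigma,j}_{t^*}|^2]$. For a sensor $j$ in a stage, \eqref{add} gives
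\[
\E^*_{\tau'}\bigl[\one_{\mathcal D_\sigma}|X^j_{t^*}-\bar X^{\sigma,j}_{t^*}|^2\bigr]\le Cw^{58}(t/L)\,d_j,
\]
while the other coordinates of $X_{t^*}$ and $\bar X^\sigma_{t^*}$ agree. Hence
\[
d_j\le8\P(\mathcal B)+\frac{Cw^{58}\Omega}L\sum_{j'}d_{j'},
\]
where $j'$ runs over the sensors in stages of the block that are upstream of or equal to $j$. There are at most $2Ln$ of them, and $w^{58}\Omega\le n\le L/n$. The discrete Gronwall lemma gives $d_j\le e^{Cn^2-cn^3}$.

As in the previous proof, this implies \eqref{agree}, and now it also implies (L2) directly. For (L1), use the unbiased run with constant input in which $\mathsf G_0$ is followed by $\mathsf L_0\mathsf D$ and by the $l$-th block. The computation for $E'_l$ is unchanged. The proof of \eqref{model} did not use any relation between $w$ and $\Omega$. So in this run the present $\zeta'^j_\pm$ and the former one are both within $n^{-300}$ of $Y^j_{t^*}$ in $L^2$, when the input is $\pm1$. This gives the bounds on the mean and the variance. The proofs of (L3)--(L5) are unchanged, since the last receiver carries the bit $S'_{N'}$ outside a negligible event.
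\end{proof}

\begin{prop}\label{iter}
One can choose $\Lambda$ and families of lines $(\mathsf L^{(k)}_N,\mathsf D^{(k)})$, $k\in\N$, such that $\mathsf D^{(k+1)}=\mathsf L^{(k)}_0\mathsf D^{(k)}$. Their parameters satisfy $\kappa\le1/10$ and $\Omega\to\infty$, and all their rules are uniformly bounded in $C^4$.
\end{prop}

\begin{proof}
We show how to pass from a family of order $n$ with $L\le n^{10^5}$ to a family of order $n^{30}$.

Apply Proposition~\ref{step1} $m_*$ times, always with $t'=\tau/4$. Take $p'=1/n$, except in the last step, where $p'=n^{-1/2}$. In each step $\theta=1/(4\Omega)$ and $w^{100}=\Omega$, and the new value of $r^2$ is $\theta/n$. The parameter $\Omega$ decreases to $n^{c_0}$, the times $t$ and $\tau$ stay above $n^{-4}$, and $\rho$ is divided by a bounded power of $\log n$. So \eqref{H} holds throughout. Each step multiplies $L$ by a factor between $n^{0.9}$ and $n$.

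At the end, $p=n^{-1/2}$, $r^2\le1/n$ and $L\ge n^{270000}$. Apply Proposition~\ref{step2} with $w=n^{1/200}$ and $p'=n^{-30}$. With $n'=n^{30}$, the new parameters satisfy
\[
t=n'^{-3},\quad\Omega=n'^{1/6000},\quad p=1/n',\quad r\le1/n',\quad\rho\ge e^{-\frac12\sqrt{\log n'}}
\]
and $n'^{9000}\le L\le n'^{10^5}$. We may increase $r$ and decrease $\rho$, so this is a family of order $n'$, provided that $\kappa\le1/10$.

We start from Proposition~\ref{base} and repeat this cycle indefinitely. A cycle increases $\kappa$ by $(m_*+1)n^{-c_0}$, so $\kappa$ stays below $1/10$ if the initial $n$ is large. The first cycle involves finitely many rules. In all later cycles the terms \eqref{add} have $C^4$ norm at most $1$, by \eqref{C4}, and the rules of the valves are bounded too. The terms added to one player at different steps have disjoint supports in time. The uniform bound follows.
\end{proof}

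\section{Non-uniqueness and breakdown for the Nash system}\label{s:nash}

The decoders of Proposition~\ref{iter} extend one another in the upstream direction. Number the players of their union $1,2,\dots$, starting from the downstream end, and let $a^i$ be their rules. Add a player $0$ with $a^0(t,y)=\Theta(y)$, and define
\[
H^i(t,p)=\int_0^{-p}a^i(t,y)\,\di y .
\]
These Hamiltonians are convex and have the regularity stated in Theorem~\ref{main}. Moreover,
\begin{equation}\label{leg}
-\partial_pH^i(t,-y)=a^i(t,y),\qquad\ell^i(t,a^i(t,y))=y\,a^i(t,y)-H^i(t,-y).
\end{equation}
The rest of the proof uses two familiar devices: monotone limits in games with complementarities, as in \cite{To}, and the comparison of an equilibrium with a smooth solution, as in \cite{CDLL}.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The finite games.} Consider the $N$-player game with boundary value $+1$; the case $-1$ is symmetric. Its Nash system is solved for $i=N-1,\dots,0$ in turn. Each $u^{i,N}$ is the smooth solution of a scalar equation in $(x^i,\dots,x^{N-1})$. The functions $v^{i,N}=-D_iu^{i,N}$ satisfy
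\begin{equation}\label{pont}
-\partial_tv^{i,N}-\tfrac12\Delta v^{i,N}-\sum_{i\le j<N}a^j(t,v^{j,N})D_jv^{i,N}=0,
\end{equation}
with terminal values $\psi'(x^i)\tanh x^{i+1}$. Let $X^N$ be the equilibrium started from the origin, and $Y^{i,N}_t=v^{i,N}(t,X^N_t)$. By It\^o's formula, $(X^N,Y^N)$ is the unbiased run with input $1$.

We claim that $D_kv^{i,N}\ge0$ for $k>i$. Differentiating \eqref{pont} in $x^k$ produces the source $\sum_{i\le j\le k}\partial_ya^j\,D_kv^{j,N}D_jv^{i,N}$. The terms $j=i$ and $j=k$ are linear in $D_kv^{i,N}$, and the others are non-negative by induction on $k-i$. The claim follows from the maximum principle.

Next, $v^{i,N}-v^{i,N+1}$ has non-negative terminal value. It solves a linear equation with source
\[
\sum_{i\le j<N}\bigl(a^j(t,v^{j,N})-a^j(t,v^{j,N+1})\bigr)D_jv^{i,N}.
\]
Downward induction on $i$ gives $v^{i,N}\ge v^{i,N+1}$. The comparison principle for scalar equations then gives $X^{i,N}\ge X^{i,N+1}$.

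Finally, the drifts of the players $j>i$ do not depend on $x^i$. Duhamel's formula, with the heat kernel in $x^i$, therefore yields
\[
\|D_iv^{i,N}(t)\|_\infty\le K+K\int_t^1(s-t)^{-1/2}\|D_iv^{i,N}(s)\|_\infty\,\di s .
\]
Here and below $K$ denotes constants independent of $i$ and $N$. So $\|D_iv^{i,N}\|_\infty\le K$.

\emph{Proof of} (c). Choose $N$ so that the players $1,\dots,N-1$ form $\mathsf L^{(k)}_0\mathsf D^{(k)}$, with $k$ large. By (L4) and (L5), $\E\tanh X^{1,N}_1\ge7/8$. By \eqref{psi}, $v^{0,N}(0,0)\ge3/4$. This holds for arbitrarily large $N$, and hence for all $N$ by monotonicity. The initial control of player $0$ is thus $\Theta(v^{0,N}(0,0))=1$.

\emph{Proof of} (b). Let $X^i$ and $v^i$ be the decreasing limits of $X^{i,N}$ and $v^{i,N}$. For $N\ge M>i$,
\[
v^{i,N}(t,X_t)-K|X^{i,N}_t-X^i_t|\le Y^{i,N}_t\le v^{i,M}(t,X^N_t).
\]
Let $N\to\infty$ and then $M\to\infty$. We find that $Y^{i,N}_t\to Y^i_t:=v^i(t,X_t)$. By dominated convergence, $Y^i$ is a martingale and $X$ solves the state equations with feedbacks $a^i(t,v^i)$. By the verification theorem, $a^i(t,Y^{i,N}_t)$ is optimal against $X^{i+1,N}$ among all progressively measurable controls. This passes to the limit by \eqref{leg}. So $X$ is a closed-loop equilibrium with $Y^0_0\ge3/4$. The boundary value $-1$ gives one with $Y^0_0\le-3/4$.

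\emph{No classical solution on $[0,1]$.} Suppose that $u$ is one, and let $(X,Y)$ be either of the two equilibria, with controls $\alpha^i$. Let $U^i_t=\lim_Nu^{i,N}(t,X^N_t)$. Passing to the limit in $L^2$, we see that $U^i+\int\ell^i(t,\alpha^i)\,\di t$ is a bounded martingale whose covariation with $W^i$ is $-\int Y^i\,\di t$, and that $U^i_1=G^i(X_1)$. Put
\[
\delta^i_t=U^i_t-u^i(t,X_t),\qquad\pi^i_t=Y^i_t+D_iu^i(t,X_t).
\]
It\^o's formula applies to $u^i(t,X_t)$: set all but finitely many coordinates to zero and pass to the limit using \eqref{class}. By \eqref{NS} and \eqref{leg}, the drift of $\delta^i$ is bounded by $K|\pi^i|+K\sum_j\|D_ju^i\|_\infty|\pi^j|$. Its quadratic variation is at least $\int|\pi^i|^2\,\di t$, and $\delta^i_1=0$. By \eqref{class} and Young's inequality,
\[
\E|\delta^i_t|^2+\E\int_t^1|\pi^i_s|^2\,\di s\le K\int_t^1\sup_j\E|\delta^j_s|^2\,\di s+\frac12\sup_j\E\int_t^1|\pi^j_s|^2\,\di s .
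\]
Take the supremum over $i$ of each term on the left. Gronwall's lemma then gives $\delta=0$ and $\pi=0$. By continuity, $Y^0_0=-D_0u^0(0,0)$ for both equilibria, which is a contradiction.

\emph{A classical solution on $[t_0,1]$.} Choose a cycle in the proof of Proposition~\ref{iter} with $2n^{-7}\le t_0$, and consider the family that ends it. All later lines and decoders are concatenations of lines of this family (with terms added to their rules), of copies of its decoder, and of valves. Each such copy of the decoder is preceded by one of these lines, and each of these lines contains a valve of the chosen cycle. So the valves of this and later cycles occur along $\N$ with bounded gaps. On $[t_0,1]$ their drifts are deterministic.

We may therefore look for $u^i$ as a function of $(x^i,\dots,x^{\mathsf v})$ alone, where $\mathsf v$ is the first such valve with $\mathsf v>i$. Between two consecutive valves, the equations are then solved one at a time, by decreasing $i$. They are uniformly parabolic, of bounded dimension, and have coefficients uniformly bounded in $C^4$. Schauder estimates give uniform bounds on $u^i$ and on its derivatives up to second order, and \eqref{class} follows.
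\end{proof}

\begin{rmk}
The Hamiltonians of Theorem~\ref{main} depend on the player and on time, and they are not strictly convex. We do not know whether a phase transition can occur on a chain with translation-invariant data, or with $H^i(p)=\frac12p^2$. Nor does the theorem say which monotonicity condition is appropriate for sparse games. It does rule out two candidates, even taken together: the graph of our game has no cycles, and its costs have strategic complementarities, since $D^2_{ij}G^i\le0$ for $j\ne i$.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{BF} {\sc M. Bardi and M. Fischer}, {\em On non-uniqueness and uniqueness of solutions in finite-horizon mean field games}, ESAIM Control Optim. Calc. Var., 25 (2019), Article No. 44.
\bibitem{CDLL} {\sc P. Cardaliaguet, F. Delarue, J.-M. Lasry, and P.-L. Lions}, {\em The master equation and the convergence problem in mean field games}, Ann. of Math. Stud., 201, Princeton University Press, 2019.
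\bibitem{CJR} {\sc M. Cirant, J. Jackson, and D. F. Redaelli}, {\em A non-asymptotic approach to monotone stochastic differential games with many players}, arXiv:2505.01526.
\bibitem{CR25} {\sc M. Cirant and D. F. Redaelli}, {\em Some remarks on Linear-Quadratic closed-loop games with many players}, Dyn. Games Appl., 15 (2025), pp.~558--591.
\bibitem{CR26} {\sc M. Cirant and D. F. Redaelli}, {\em A priori estimates and large population limits for some nonsymmetric Nash systems with semimonotonicity}, Comm. Pure Appl. Math., 79 (2026), pp.~3--88.
\bibitem{CRun} {\sc M. Cirant and D. F. Redaelli}, {\em On the unimportance of distant players in sparse stochastic differential network games}, arXiv:2604.27157.
\bibitem{Ci} {\sc B. S. Cirel'son}, {\em Reliable storage of information in a system of locally interacting unreliable elements}, in Lecture Notes in Math., 653, Springer, 1978, pp.~15--30.
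\bibitem{De} {\sc F. Delarue}, {\em On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case}, Stochastic Process. Appl., 99 (2002), pp.~209--286.
\bibitem{FFI} {\sc Y. Feng, J.-P. Fouque, and T. Ichiba}, {\em Linear-quadratic stochastic differential games on directed chain networks}, arXiv:2003.08840.
\bibitem{Ga} {\sc P. G\'acs}, {\em Reliable cellular automata with self-organization}, J. Stat. Phys., 103 (2001), pp.~45--267.
\bibitem{LRW} {\sc D. Lacker, K. Ramanan, and R. Wu}, {\em Local weak convergence for sparse networks of interacting processes}, Ann. Appl. Probab., 33 (2023), pp.~843--888.
\bibitem{LS} {\sc D. Lacker and A. Soret}, {\em A case study on stochastic games on large graphs in mean field and sparse regimes}, Math. Oper. Res., 47 (2022), pp.~1530--1565.
\bibitem{LL} {\sc J.-M. Lasry and P.-L. Lions}, {\em Mean field games}, Jpn. J. Math., 2 (2007), pp.~229--260.
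\bibitem{MPY} {\sc J. Ma, P. Protter, and J. Yong}, {\em Solving forward-backward stochastic differential equations explicitly: a four step scheme}, Probab. Theory Related Fields, 98 (1994), pp.~339--359.
\bibitem{Ne} {\sc E. Nelson}, {\em The free Markoff field}, J. Funct. Anal., 12 (1973), pp.~211--227.
\bibitem{NT} {\sc E. Neuman and S. Tuschmann}, {\em Stochastic games on large sparse graphs}, arXiv:2602.15557.
\bibitem{R} {\sc D. F. Redaelli}, {\em Short-time existence and uniqueness for some infinite-dimensional Nash systems}, arXiv:2411.18356.
\bibitem{Ru} {\sc D. Ruelle}, {\em Statistical mechanics of a one-dimensional lattice gas}, Comm. Math. Phys., 9 (1968), pp.~267--278.
\bibitem{To} {\sc D. M. Topkis}, {\em Equilibrium points in nonzero-sum $n$-person submodular games}, SIAM J. Control Optim., 17 (1979), pp.~773--787.
\bibitem{vH} {\sc L. van Hove}, {\em Sur l'int\'egrale de configuration pour les syst\`emes de particules \`a une dimension}, Physica, 16 (1950), pp.~137--143.
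\bibitem{vN} {\sc J. von Neumann}, {\em Probabilistic logics and the synthesis of reliable organisms from unreliable components}, in Automata Studies, Princeton University Press, 1956, pp.~43--98.
\end{thebibliography}

\end{document}
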